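# Exchange bias without defects, and exact induced anisotropies, in compensated NiFe/FeMn double layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector spin model of a ferromagnet on an fcc antiferromagnet is treated analytically. We show that a flat, defect-free (111) interface of the 3Q phase produces exchange bias with isotropic exchange alone, although every layer of the isolated antiferromagnet has zero moment. The loop is shifted by a three-fold anisotropy that is of third order in the interlayer coupling and is obtained in closed form. At the (001) interface this bias is forbidden by symmetry. There we derive the induced four-fold anisotropy for any film thickness, including its saturation, changes of sign and cusps.

## I. Introduction

Manganese alloys such as FeMn have been used for decades to pin ferromagnetic films, yet it is still unclear what an ideal interface of such an alloy can do. The difficulty is greatest at a compensated interface, where the ferromagnet couples equally to all sublattices. The antiferromagnetic spins then cant [1], which enhances the coercivity but does not shift the loop [2].

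Mewes, Hillebrands and Stamps (MHS) studied this problem numerically for NiFe on a frustrated FeMn(001) film [3]. They found a four-fold anisotropy whose size, sign and shape depend on the interlayer exchange. A loop shift appeared only after a defect was placed at the interface.

One question left open is whether a defect is necessary. The mechanisms known to us all add an ingredient to the perfect Heisenberg interface:

- Random site occupation gives shifts in simulations of 3Q alloys. Mitsumata, Sakuma and Fukamichi stressed the role of the noncollinear order [4], and Jenkins *et al.* traced the shift to an imbalance of sublattice populations [5].
- Dzyaloshinskii–Moriya interactions can bias a compensated interface [6,7].
- Some antiferromagnets have a symmetry-allowed surface magnetization [8].
- Two sublattices can be trapped at right angles, leaving a pinned moment [9].

A second question is how the four-fold anisotropy depends on coupling and thickness. Canting at an fcc (001) interface has been calculated for coupled monolayers [10], but we know of no analytic form for the anisotropy found by MHS.

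Here we address both questions within the Hamiltonian of MHS. Our main result is that a perfect (111) interface is biased at weak coupling, with none of the ingredients above. The origin is a response of the antiferromagnet that differs for opposite directions of the exchange field.

Such nonlinear responses are known for bulk noncollinear antiferromagnets in uniform fields [11,12]. A three-fold exchange anisotropy, accompanying an ordinary unidirectional one, has been identified in Fe/MnF$_2$ [13]. Unequal distortions for opposite magnetizations were also proposed as a source of bias in IrMn$_3$/Fe(001), from calculations that include spin-orbit coupling [14]. What we add is a proof that the effect shifts the loop at an exactly compensated Heisenberg interface, together with its magnitude.

Section II defines the model and finds its equilibrium states. The four-fold anisotropy is derived in Sec. III and the bias in Sec. IV.

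## II. Vector spin model and equilibrium spin states

Unit vectors $\mathbf S_i$ occupy $N$ antiferromagnetic layers of an fcc lattice, with layer $n=1$ at the interface. Unit vectors $\mathbf F_k$ occupy $N_F$ ferromagnetic layers that continue the lattice. The temperature is zero and lateral boundaries are periodic. Counting each nearest neighbor bond once,

$$
\mathcal H=J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j-J_F\sum_{\langle kl\rangle}\mathbf F_k\cdot\mathbf F_l-J_I\sum_{\langle ik\rangle}\mathbf S_i\cdot\mathbf F_k+\sum_i w(\mathbf S_i)-\mathbf H\cdot\Big(\sum_i\mathbf S_i+\sum_k\mathbf F_k\Big),
\tag{2.1}
$$

$$
w(\mathbf S)=K_1(S_x^2S_y^2+S_y^2S_z^2+S_z^2S_x^2)+K_2S_x^2S_y^2S_z^2 .
\tag{2.2}
$$

Here $J,J_F>0$, and $J_I$ has either sign. MHS used $J_F=1.55J$ and $K_2=-K_1=0.1|J_{AF}|$. The latter equals $J/40$ if their double sum over bonds is read literally. The field $\mathbf H$ is zero until Sec. IV C.

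We assume that the minima of $w$ are the eight directions $\pm\mathbf e_\nu$. Here $\mathbf e_0=(1,1,1)/\sqrt3$ and $\mathbf e_\nu=R_\nu\mathbf e_0$, where $R_0=1$ and $R_1,R_2,R_3$ are rotations by $\pi$ about the cube axes. For $\boldsymbol\delta\perp\mathbf e_0$, expansion of Eq. (2.2) gives

$$
w\big(\sqrt{1-\delta^2}\,\mathbf e_0+\boldsymbol\delta\big)=w(\mathbf e_0)+\tfrac12\kappa\delta^2+\mu(\delta_x^3+\delta_y^3+\delta_z^3)+O(\delta^4),
\tag{2.3}
$$

$$
\kappa=-\tfrac49(3K_1+K_2)>0,\qquad \mu=\frac{2(K_2-9K_1)}{9\sqrt3}.
$$

Both film orientations are treated with the standard device of writing the exchange as a sum of squares over tetrahedra.

### A. The (001) film

As in the anisotropy calculations of MHS, the ferromagnet is held along $\mathbf m=(\cos\alpha,\sin\alpha,0)$. It exerts the field $4J_I\mathbf m$ on layer 1.

The midpoints of the in-plane bonds lie on vertical columns, two columns per interface site. Each column has one bond in every layer. Call its spins $\mathbf a_n,\mathbf b_n$ and set $\mathbf B_n=(\mathbf a_n+\mathbf b_n)/2$.

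Successive bonds in a column form a tetrahedron. Every bond belongs to two tetrahedra, except that bonds within an outer layer belong to one. Every spin belongs to four in-plane bonds. Up to a constant, the energy per interface site is therefore the average over columns of

$$
\mathcal E=2JQ(\mathbf B)-4J_I\,\mathbf m\cdot\mathbf B_1+\tfrac12\sum_{n=1}^N\big[w(\mathbf a_n)+w(\mathbf b_n)\big],
\qquad
Q=\sum_{n=0}^{N}|\mathbf B_n+\mathbf B_{n+1}|^2,
\tag{2.4}
$$

with $\mathbf B_0=\mathbf B_{N+1}=0$.

A configuration with two checkerboard sublattices in each layer can minimize all columns at once. The ground state energy is thus exactly $\varepsilon(\alpha)=\min\mathcal E$, for all couplings and every lateral size compatible with the checkerboard.

For $J_I=0$ the minimum requires all $\mathbf B_n=0$. There are $8^N$ ground states, in which each layer is a Néel antiferromagnet along its own cube diagonal. None of them is the 3Q state.

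### B. The (111) film

In the 3Q state, sublattice $\nu$ points along $\mathbf e_\nu$. Each (111) layer contains all four sublattices equally, so its moment vanishes.

A spin has two neighbors from each of the other three sublattices in its own layer, and one from each in each adjacent layer. For $N\ge2$ the neighbors of a spin $\mathbf e_i$ in layer $n$ therefore sum to $-\lambda_n\mathbf e_i$, with $\lambda_1=\lambda_N=3$ and $\lambda_n=4$ otherwise.

Put $\mathbf D_i=\mathbf S_i-\mathbf e_i$, so that $\mathbf e_i\cdot\mathbf D_i=-D_i^2/2$. The exchange energy relative to the 3Q state is then exactly $Jq(\mathbf D)/2$, where

$$
q(\mathbf D)=\sum_i\lambda_{n(i)}D_i^2+2\sum_{\langle ij\rangle}\mathbf D_i\cdot\mathbf D_j .
\tag{2.5}
$$

The 3Q state is thus an equilibrium. We now show that it is stable.

Consider the tetrahedra with a base in layer $n$ and an apex in layer $n+1$. They contain every bond once, apart from the bonds within layer $N$. A site of layer 1 lies in three of them, and an interior site in four. Hence, if $\mathbf D$ vanishes on layer $N$,

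$$
q=\sum_{\rm tetrahedra}\Big|\sum_{i\in{\rm tet}}\mathbf D_i\Big|^2\ge0 .
$$

Tetrahedra of the opposite orientation give $q\ge0$ if $\mathbf D$ vanishes on layer 1.

For general $\mathbf D$ we use the IMS localization identity [15]. Let $\theta_i=[n(i)-1]\vartheta$, with $\vartheta=\pi/[2(N-1)]$. Then

$$
q(\mathbf D)=q(\mathbf D\cos\theta)+q(\mathbf D\sin\theta)+2\sum_{\langle ij\rangle}[1-\cos(\theta_i-\theta_j)]\,\mathbf D_i\cdot\mathbf D_j .
$$

The first two terms are nonnegative. Only interlayer bonds contribute to the third, and a site has at most six of them. It follows that $q\ge-3\vartheta^2\sum_iD_i^2$.

Together with Eq. (2.3), this makes the 3Q state a nondegenerate local minimum, against deviations of every wavelength, whenever

$$
\kappa>\frac{3\pi^2J}{4(N-1)^2}.
\tag{2.6}
$$

Any positive $\kappa$ suffices in a thick enough film. For $K_2=-K_1=J/40$, twenty layers are enough.

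## III. Induced anisotropy at the (001) interface

### A. Strong and moderate interlayer coupling

First omit $w$ from Eq. (2.4). Since $\mathbf B_{N+1}=0$, telescoping and the Cauchy–Schwarz inequality give

$$
|\mathbf B_n|^2\le(N+1-n)\sum_{l=n}^N|\mathbf B_l+\mathbf B_{l+1}|^2 .
\tag{3.1}
$$

Thus $Q\ge(1+1/N)B_1^2$, with equality only for an alternating linear profile. Minimization over $|\mathbf B_1|\le1$ yields

$$
\mathbf B_n^0=(-1)^{n-1}\,{\rm sgn}(J_I)\,c_n\mathbf m,\qquad
c_n=c\,\frac{N+1-n}{N},\qquad
c=\min\Big\{1,\frac{N|J_I|}{(N+1)J}\Big\}.
\tag{3.2}
$$

The canting extends through the entire film. The interface layer saturates at $|J_I|/J=(N+1)/N$. The minimum energy $\varepsilon_{ex}$ is independent of $\alpha$.

The spins of layer $n$ are $\mathbf B_n^0\pm\sqrt{1-c_n^2}\,\mathbf u_n$, where the unit vector $\mathbf u_n\perp\mathbf m$ is left free by the exchange. Let $\tau$ be the square of their in-plane component transverse to $\mathbf m$. Put $\zeta=S_z^2=1-c_n^2-\tau$ and $t=\sin^2\alpha\cos^2\alpha$. Averaging $w$ over the two spins and minimizing over $\mathbf u_n$ gives

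$$
f_n(t)=\min_{0\le\tau\le1-c_n^2}\Big\{K_1\zeta(1-\zeta)+(K_1+K_2\zeta)\big[t(c_n^2-\tau)^2+(1-4t)c_n^2\tau\big]\Big\}.
\tag{3.3}
$$

The expression in braces is a polynomial in $\tau$ of degree at most three, so the minimum is elementary. With $\bar K=|K_1|+|K_2|$ and $J_I\neq0$, the induced anisotropy is

$$
\varepsilon(\alpha)=\varepsilon_{ex}+\sum_{n=1}^Nf_n(t)-\mathcal R,\qquad 0\le\mathcal R\le C\,\frac{\bar K^2N^3}{Jc^2},
\tag{3.4}
$$

where $C$ is a numerical constant.

The inequality $\mathcal R\ge0$ follows by using the configuration just described as a trial state. For the other inequality, take any configuration and set $d_n=|\mathbf B_n-\mathbf B^0_n|$ and $X^2=Q(\mathbf B-\mathbf B^0)$. The exchange terms form a convex quadratic function on the convex set $|\mathbf B_n|\le1$. They therefore exceed $\varepsilon_{ex}$ by at least $2JX^2$.

Write the spins as $\mathbf B_n\pm\sqrt{1-B_n^2}\,\mathbf u$, with $\mathbf u\perp\mathbf B_n$. Their average anisotropy energy is even in the square root, and so is a polynomial in $\mathbf B_n$ and $\mathbf u$. Because $|\mathbf u\cdot\mathbf m|\le d_n/c_n$, there is a unit vector perpendicular to $\mathbf m$ within $\sqrt2\,d_n/c_n$ of $\mathbf u$. The average is consequently at least $f_n-C'\bar Kd_n/c_n$, with a numerical constant $C'$.

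Equation (3.1), applied to $\mathbf B-\mathbf B^0$, gives $d_n\le\sqrt{N+1-n}\,X$. Hence $\sum_nd_n/c_n\le2N^{3/2}X/c$. Minimizing $2JX^2-2C'\bar KN^{3/2}X/c$ over $X$ proves Eq. (3.4).

The form used for fitting by MHS is linear in $t$. Each $f_n$ is instead a minimum of linear functions of $t$, and is therefore concave. To first order in $\bar K$, the lowest energy is always attained at $t=0$ or $t=1/4$, that is, along $\langle100\rangle$ or $\langle110\rangle$.

For $K_2=0$ and $K_1=-K$ the result is particularly simple. With $(y)_+=\max(y,0)$,

$$
f_n=-K\Big[c_n^2(1-c_n^2)+tc_n^4+\frac{(1-c_n^2-6tc_n^2)_+^2}{4(1-t)}\Big].
\tag{3.5}
$$

The energy of $[100]$ relative to $[110]$ is then $K\Sigma/12$, where

$$
\Sigma=\sum_{n=1}^N\big[3(2c_n^2-1)+(2-5c_n^2)_+^2\big].
\tag{3.6}
$$

Weakly and strongly canted layers favor $[110]$, while those in between favor $[100]$.

For the six-layer film of MHS, $\Sigma$ equals $3.17$, $-1.05$ and $3.28$ at $|J_I|/J=0.35$, $0.7$ and $7/6$, and is constant thereafter. The easy axis switches from $[110]$ to $[100]$ and back. This agrees qualitatively with their numerical results at $K_2=-K_1$, which show changes of sign, saturation above about $1.25$, and a $[110]$ easy axis at strong coupling.

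For large $N$ the sum becomes an integral. Then $\Sigma/N$ tends to $(1-3c^2)(1-5c^2/3)$ for $c^2\le2/5$, and to $2c^2-3+\frac{32}{15c}\sqrt{2/5}$ otherwise. The $[100]$ axis is easy for $1/\sqrt3<c\lesssim0.83$.

### B. Weak interlayer coupling

When $J_I\to0$ at fixed anisotropy, Eq. (3.4) loses its accuracy. Each of the $8^N$ nondegenerate ground states of Sec. II A now continues into a metastable state, and the lowest of these is the ground state.

Let $\mathbf u_n$ be the cube diagonal chosen by layer $n$. To second order we must minimize

$$
2JQ+\tfrac12\kappa\sum_nB_n^2-4J_I\,\mathbf m\cdot\mathbf B_1,\qquad \mathbf B_n\perp\mathbf u_n .
$$

Fix $\mathbf B_1$ and drop the constraints for $n\ge2$. The minimum is at

$$
\mathbf B_n=(-1)^{n-1}\mathbf B_1\frac{\sinh(N+1-n)p}{\sinh Np},\qquad\cosh p=1+\frac{\kappa}{8J}.
$$

The quadratic terms then equal $2JB_1^2/\sigma$, with $\sigma=\sinh Np/\sinh(N+1)p$. The dropped constraints are satisfied if all $\mathbf u_n=\pm\mathbf u_1$, so this minimum is attained.

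Minimizing over $\mathbf B_1\perp\mathbf u_1$ gives $-2\sigma J_I^2[1-(\mathbf m\cdot\mathbf u_1)^2]/J$. Since $(\mathbf m\cdot\mathbf u_1)^2=(1\pm\sin2\alpha)/3$,

$$
\varepsilon(\alpha)={\rm const}-\frac{2\sigma J_I^2}{3J}\big(2+|\sin2\alpha|\big)+O(J_I^4).
\tag{3.7}
$$

Odd orders are absent by the symmetry described in Sec. IV A.

At weak coupling the four-fold anisotropy is thus the lower envelope of two-fold anisotropies belonging to different metastable states, with cusps along $\langle100\rangle$. This gives an explanation for the spread of energies and the sharp maxima reported by MHS.

## IV. Mechanism for exchange bias

### A. Symmetry

The absolute ground state energy is even in $\mathbf m$ by time reversal. Bias therefore requires the antiferromagnet to remain in one metastable state while the ferromagnet turns.

We follow such a state continuously from $J_I=0$. The ferromagnetic spins may now deviate from the direction $\mathbf m$ of their total moment. They are taken to have the lateral period of the antiferromagnetic order, as is appropriate for coherent reversal.

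At $J_I=0$ and fixed $\mathbf m$, the Hessian is positive definite in the states of Sec. II, given Eq. (2.6) for the (111) film. By the implicit function theorem, for small $J_I$ and $H$ there is a unique nearby equilibrium, analytic in $J_I$, $\mathbf H$ and $\mathbf m$. We write $\varepsilon(\mathbf m)$ for its energy per interface site.

The Hessian has finite range and its entries change by $O(|J_I|+|H|)$. The equilibrium therefore stays stable against antiferromagnetic deviations of all wavelengths, in a range of couplings independent of the lateral size.

Let $g$ be a cubic operation on all spins, possibly including time reversal. Suppose that $g$, combined with a lattice symmetry of the double layer, leaves the initial antiferromagnetic state unchanged. Uniqueness then implies $\varepsilon(g\mathbf m)=\varepsilon(\mathbf m)$ at $H=0$.

For the (001) film, reversing all spins and translating by an in-plane bond leaves each of the $8^N$ ground states unchanged. Hence $\varepsilon(-\mathbf m)=\varepsilon(\mathbf m)$ to all orders, and no shift arises while the film stays on such a branch.

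For the (111) film, the operations $g$ form the symmetry group of the tetrahedron $\{\mathbf e_\nu\}$. This group forbids a term linear in $\mathbf m$, but it does not contain $-1$. With $\gamma_\nu=\mathbf e_\nu\cdot\mathbf m$, it allows the odd invariant

$$
\Theta(\mathbf m)=\sum_\nu\gamma_\nu^3=\frac{8}{\sqrt3}\,m_xm_ym_z .
\tag{4.1}
$$

In the film plane, $\Theta=(4\sqrt2/9)\cos3\phi$, where $\phi$ is measured from $[2\bar1\bar1]$. It remains to show that this term actually occurs.

### B. Bias at a perfect (111) interface

We work with a cell of four spins per layer and write

$$
\mathbf S_{n\nu}=\sqrt{1-\delta_{n\nu}^2}\,\mathbf e_\nu+\boldsymbol\delta_{n\nu},\qquad
\mathbf F_{l\nu}=\sqrt{1-\eta_{l\nu}^2}\,\mathbf m+\boldsymbol\eta_{l\nu}.
$$

Here $\boldsymbol\delta_{n\nu}\perp\mathbf e_\nu$, $\boldsymbol\eta_{l\nu}\perp\mathbf m$ and $\sum_{l\nu}\boldsymbol\eta_{l\nu}=0$. The ferromagnetic layer at the interface is $l=1$.

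The interface energy of the cell is $-J_I\sum_{\nu\ne\nu'}\mathbf F_{1\nu}\cdot\mathbf S_{1\nu'}$. It vanishes for undistorted spins. Its parts linear and quadratic in the deviations are

$$
V_1=J_I\sum_\nu\big(\mathbf e_\nu\cdot\boldsymbol\eta_{1\nu}-3\,\mathbf m\cdot\boldsymbol\delta_{1\nu}\big),
\tag{4.2}
$$

$$
V_2=J_I\sum_\nu\Big(\tfrac32\gamma_\nu\delta_{1\nu}^2-\tfrac12\gamma_\nu\eta_{1\nu}^2+\boldsymbol\delta_{1\nu}\cdot\boldsymbol\eta_{1\nu}\Big)-J_I\sum_\nu\boldsymbol\delta_{1\nu}\cdot\sum_{\nu'}\boldsymbol\eta_{1\nu'} .
\tag{4.3}
$$

**Linear response.** Let $P_\nu$ project perpendicular to $\mathbf e_\nu$, so that $\sum_\nu P_\nu=8/3$. The vector $\sum_{\nu'\ne\nu}P_{\nu'}\mathbf m$ has component $\frac53P_\nu\mathbf m$ perpendicular to $\mathbf e_\nu$, and component $\frac83\gamma_\nu$ along it. The linearized equilibrium conditions are therefore solved by

$$
\boldsymbol\delta_{n\nu}=3J_Ix_nP_\nu\mathbf m,\qquad
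\boldsymbol\eta_{l\nu}=-J_Iy_l(\mathbf e_\nu-\gamma_\nu\mathbf m),
\tag{4.4}
$$

provided that

$$
\big(J\lambda_n+\tfrac{10}3J+\kappa\big)x_n+\tfrac53J(x_{n-1}+x_{n+1})=s_n,
\tag{4.5}
$$

$$
J_F\big[(8+3z_l)y_l+y_{l-1}+y_{l+1}\big]=s_l .
\tag{4.6}
$$

Here $s_1=1$ and all other $s_n$ vanish. The number of ferromagnetic layers adjacent to layer $l$ is $z_l$. Amplitudes outside the films are zero.

The $\boldsymbol\eta_{l\nu}$ sum to zero in each layer, so the last term of Eq. (4.3) drops out. The second order energy is $V_1/2$, or $-(3x_1+y_1/3)J_I^2$ per interface site. It is isotropic.

**Third order energy.** Equation (4.4) makes the second order energy stationary. The third order energy is therefore found by inserting it into $V_2$ and into the cubic terms of the two films. The ferromagnetic exchange has no cubic term, which leaves three contributions. We use $\sum_\nu\gamma_\nu(1-\gamma_\nu^2)=-\Theta$ repeatedly.

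The first contribution comes from the antiferromagnetic exchange. By Eq. (2.5), its cubic term is $-\frac J2\sum_i\delta_i^2\,\mathbf e_i\cdot\sum_j\boldsymbol\delta_j$, where $j$ runs over the neighbors of $i$. We have

$$
\delta_i^2=9J_I^2x_n^2(1-\gamma_\nu^2),\qquad
\mathbf e_i\cdot\sum_j\boldsymbol\delta_j=8J_I\gamma_\nu(2x_n+x_{n-1}+x_{n+1}).
$$

The contribution per cell is

$$
36J\,J_I^3\,\Theta\sum_nx_n^2(2x_n+x_{n-1}+x_{n+1}).
\tag{4.7}
$$

The second contribution comes from the anisotropy. Equation (2.3) is to be evaluated at $3J_Ix_nP_0R_\nu\mathbf m$ and summed over $\nu$. The sum removes every cubic monomial in $\mathbf m$ except $m_xm_ym_z$. The coefficient of this monomial in $\sum_{a=x,y,z}(P_0\mathbf m)_a^3$ is $4/3$. We obtain

$$
\tfrac{16}3\mu\,m_xm_ym_z\sum_n(3J_Ix_n)^3=4(K_2-9K_1)J_I^3\,\Theta\sum_nx_n^3 .
\tag{4.8}
$$

The third contribution is $V_2$. Since $P_\nu\mathbf m\cdot(\mathbf e_\nu-\gamma_\nu\mathbf m)=-\gamma_\nu(1-\gamma_\nu^2)$, it equals

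$$
J_I^3\,\Theta\,\big(-\tfrac{27}2x_1^2+\tfrac12y_1^2-3x_1y_1\big).
\tag{4.9}
$$

Equation (4.5) can be rearranged as

$$
J(2x_n+x_{n-1}+x_{n+1})=\tfrac35\big[s_n-(J\lambda_n+\kappa)x_n\big].
$$

We use this in Eq. (4.7), add the three contributions and divide by the four sites of the cell. The result is $-\Gamma J_I^3\Theta/4$. For $\mathbf m$ in the film plane,

$$
\boxed{\;\varepsilon(\phi)={\rm const}-K_3\cos3\phi+O(J_I^4),\qquad K_3=\frac{\sqrt2}{9}\,\Gamma J_I^3\;}
\tag{4.10}
$$

with

$$
\Gamma=\frac15\sum_{n=1}^N\big(108J\lambda_n+36K_1-68K_2\big)x_n^3-\frac{81}{10}x_1^2+y_1\Big(3x_1-\frac{y_1}2\Big).
\tag{4.11}
$$

**The coefficient does not vanish.** We show that

$$
\Gamma>0\quad\text{whenever}\quad|K_1|,|K_2|\le J/4\quad\text{and}\quad J_F\ge J/7 .
\tag{4.12}
$$

This holds for every $N\geq2$ and $N_F\ge1$, and it includes the parameters of MHS with a wide margin.

Put $r_n=-x_{n+1}/x_n$. Equation (4.5) gives

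$$
r_{N-1}=\frac5{19+3\kappa/J},\qquad r_{n-1}=\frac5{22+3\kappa/J-5r_n}\quad(1<n<N).
$$

By induction $0<r_n\le5/19$, so $r_n^3<1/54$. Since $\kappa\le4J/9$, the equation for $n=1$ gives $0<1/x_1\le19J/3+\kappa\le61J/9$.

The factors in parentheses in the sum of Eq. (4.11) lie between $298J$ and $458J$. The sum is thus alternating with decreasing terms. The first term of $\Gamma$ is at least

$$
\tfrac15\big(298-\tfrac{458}{54}\big)Jx_1^3>57Jx_1^3 .
$$

The second term has magnitude at most $\frac{81}{10}\cdot\frac{61}9Jx_1^3<55Jx_1^3$.

Finally, diagonal dominance shows that the matrix in Eq. (4.6) has no eigenvalue below $8J_F$. Hence $0<y_1\le1/(8J_F)\le7/(8J)<6x_1$, and the last term of $\Gamma$ is positive. This proves Eq. (4.12).

**Thick films.** For $N\to\infty$ we have $x_n=x_1(-r)^{n-1}$, where $r<1$ solves $5(r+1/r)=22+3\kappa/J$ and $Jx_1=3r/(5-3r)$. Then

$$
\Gamma=\Big[\frac{432J+36K_1-68K_2}{5(1+r^3)}-\frac{108J}5\Big]x_1^3-\frac{81}{10}x_1^2+y_1\Big(3x_1-\frac{y_1}2\Big).
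\tag{4.13}
$$

For weak anisotropy, $r\to(11-4\sqrt6)/5$ and $Jx_1\to3(\sqrt6-2)/8$. A rigid ferromagnet, $y_1=0$, then gives $\Gamma\simeq0.075/J^2$. Two ferromagnetic layers have $y_1=11/(120J_F)$. With $J_F=1.55J$ they give $\Gamma\simeq0.103/J^2$ and $K_3\simeq0.016J_I^3/J^2$.

It is notable that $\Gamma$ stays finite as the anisotropy tends to zero. In the bulk three-sublattice model of Ref. [12], the zero temperature cubic response to a uniform field is proportional to the anisotropy. At an interface, exchange alone generates the odd term, and the anisotropy is needed only to hold the antiferromagnet in place.

### C. Magnetization loop

Let the shape anisotropy confine $\mathbf m$ to the film plane, and apply a field $H=O(J_I^3)$ along $\phi=0$. The moment per interface site along the field is $N_F\cos\phi+O(J_I)$.

The mirror $y\leftrightarrow z$ makes $\varepsilon$ even in $\phi$, and hence analytic in $v=\cos\phi$. Thus

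$$
\varepsilon={\rm const}-N_FHv-K_3(4v^3-3v)+O(J_I^4),
\tag{4.14}
$$

where the error estimate also holds for derivatives with respect to $v$.

The time-reversed 3Q domain has the opposite $K_3$. We take $K_3>0$, which is the domain of lower energy when the ferromagnet points along $\phi=0$. To leading order,

$$
\frac{d\varepsilon}{dv}=-N_FH+3K_3(1-4v^2).
$$

As the field decreases, $v=1$ remains a local minimum until $N_FH=-9K_3$. At that field $d\varepsilon/dv=12K_3(1-v^2)$ is positive inside the interval, and the magnetization jumps to $v=-1$.

As the field increases again past $-9K_3/N_F$, the magnetization rotates continuously along the stable branch

$$
v=-\frac12\sqrt{1-\frac{N_FH}{3K_3}} .
$$

This branch ends at $N_FH=3K_3$, where $v=0$, and the magnetization jumps to $v=1$.

The first switching field is a simple zero of $d\varepsilon/dv$ at $v=1$. The second is a fold at which $d^3\varepsilon/dv^3\neq0$. The remainder in Eq. (4.14) therefore changes both only by a relative amount $O(J_I)$. The bias and coercive fields are

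$$
\boxed{\;H_b=-\frac{3K_3}{N_F}\,[1+O(J_I)],\qquad H_c=\frac{6K_3}{N_F}\,[1+O(J_I)]\;}
\tag{4.15}
$$

Under conditions (2.6) and (4.12), the loop is thus shifted for every sufficiently small nonzero $J_I$ of either sign. The state of the antiferromagnet is a single-valued function of $\mathbf m$ and $H$, so the shift is the same on every cycle.

The mechanism has clear signatures. The shift is half the coercivity, and the two reversals have different shapes. The shift changes sign when the field axis is rotated by $60^\circ$.

## V. Summary

Compensation does not rule out exchange bias in a Heisenberg double layer. A perfect (111) interface of a 3Q antiferromagnet induces the three-fold anisotropy of Eqs. (4.10) and (4.11), and this shifts the loop according to Eq. (4.15). No defect, pinned moment or antisymmetric exchange is involved. The ground states of a (001) film have an additional symmetry that removes the effect.

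For the (001) interface, the ground state problem reduces exactly to two spins per layer. The four-fold anisotropy found numerically by MHS is given for any thickness by Eq. (3.4) when the anisotropy is weak, and by Eq. (3.7) when the coupling is weak.

The bias has been established for a single 3Q domain at zero temperature, with coherent reversal and weak interlayer coupling. We have not determined the largest coupling at which the state remains stable. As long as it stays nondegenerate, $\varepsilon(\pi)-\varepsilon(0)$ is analytic in $J_I$ and can vanish only at isolated values.

The nearest neighbor model also has other states degenerate with 3Q [16], and we have not treated their selection during cooling. A small biquadratic exchange favoring 3Q preserves the symmetry used here and changes $\Gamma$ continuously. In real alloys, the three-fold bias would coexist with the unidirectional bias caused by disorder and could be distinguished from it by its angular dependence.
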